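\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\medskip\noindent(#1)\enspace\emph{#2}\par\smallskip}

\title{Covering triangles in weighted graphs\\ and the Ramsey numbers $R(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be the minimum weight of a set of edges meeting all triangles of a graph with nonnegative integer edge weights, and let $\nu^*$ be its fractional triangle packing number. Chapuy, DeVos, McDonald, Mohar and Scheide sharpened Krivelevich's inequality $\tau\le2\nu^*$ to $\tau\le 2\nu^*-\sqrt{\nu^*/6}+1$. We find the best possible bound up to an additive constant. The largest value of $\tau$ subject to $\nu^*\le n/2$ is $n-\rho(n)+O(1)$, where $\rho(n)$ is the least independence number of a triangle-free graph on $n$ vertices, and it is exactly $n-\rho(n)$ for almost all $n$. In particular, $\tau\le2\nu^*-(1-o(1))\sqrt{\nu^*\log\nu^*}$.
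\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and logarithms are natural. Let $G=(V,E)$ be a graph. A \emph{transversal} is a set of edges containing an edge of every triangle. We write $\tau(G)$ for the least size of a transversal and $\nu(G)$ for the largest number of pairwise edge-disjoint triangles. The study of these parameters is driven by the following conjecture (see \cite{Tuza}).

\begin{conjecture}[Tuza]
Every graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

Haxell \cite{Hax} proved this with $66/23$ in place of $2$. Recent preprints of Yi \cite{Yi}, Wang \cite{Wang} and Nguyen \cite{Ngu} lower the constant to $63/22$, $165/59$ and $8/3$, respectively.

Our subject is the fractional form of the problem, in which the factor $2$ is known and the question is the next term. Let $w\colon E\to\mathbb Z_+$ be a weighting by nonnegative integers, and put $w(X)=\sum_{e\in X}w(e)$. A \emph{fractional transversal} is a function $g\colon E\to\mathbb R_+$ whose sum on each triangle is at least $1$. Define
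\begin{align*}
\tau_w(G)&=\min\{w(F): F\text{ is a transversal}\},\\
\tau^*_w(G)&=\min\{\langle w,g\rangle: g\text{ is a fractional transversal}\}.
\end{align*}
By linear programming duality, $\tau_w^*(G)$ equals the \emph{fractional packing number} $\nu_w^*(G)$. This is the largest total value of nonnegative reals on the triangles such that the triangles through each edge $e$ receive at most $w(e)$. We omit the subscript when $w\equiv1$. Two results precede ours.

\begin{theorem}[Krivelevich \cite{Kri}]
Every graph $G$ satisfies $\tau(G)\le2\nu^*(G)$.
\end{theorem}

\begin{theorem}[Chapuy, DeVos, McDonald, Mohar and Scheide \cite{CDMMS}]\label{thm:old}
Every graph $G$ with a weighting $w$ satisfies
\[\tau_w(G)\le2\nu_w^*(G)-\sqrt{\nu_w^*(G)/6}+1.\]
There are graphs with $\nu^*$ arbitrarily large and $\tau\ge2\nu^*-O(\sqrt{\nu^*\log\nu^*})$.
\end{theorem}

We know of no later improvement on either half of Theorem~\ref{thm:old}. The examples in its second half are built from Ramsey graphs. Let $R(3,k)$ be the least $n$ such that every triangle-free graph on $n$ vertices has an independent set of size $k$, and let $\rho(n)$ be the least independence number of a triangle-free graph on $n$ vertices. The order of magnitude of $R(3,k)$ was determined by Kim \cite{Kim}, and the best current bounds are these.

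\begin{theorem}[Shearer \cite{She}; Hefty, Horn, King and Pfender \cite{HHKP}]\label{thm:ramsey}
We have $(\frac12-o(1))k^2/\log k\le R(3,k)\le(1+o(1))k^2/\log k$. Equivalently,
\[(1-o(1))\sqrt{\tfrac12n\log n}\le\rho(n)\le(1+o(1))\sqrt{n\log n}.\]
\end{theorem}

We show that Ramsey graphs account for the whole of the second term. For a positive integer $n$, let
\[T(n)=\max\{\tau_w(G):\nu_w^*(G)\le n/2\},\]
the maximum being over all graphs and all weightings.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $n\ge1$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n-\rho(n)\le T(n)\le n-\rho(n)+C$, and
\item $T(n)=n-\rho(n)$, unless the interval $[n-C,n]$ contains two consecutive Ramsey numbers $R(3,k)$ and $R(3,k+1)$.
\end{enumerate}
The lower bound in \textup{(i)} is attained with $w\equiv1$.
\end{theorem}

There are only $\rho(N)$ Ramsey numbers $R(3,k)$ up to $N$. Hence the exact formula in (ii) holds for all but $O(\sqrt{N\log N})$ of the integers $n\le N$. Theorem~\ref{thm:main} also closes the logarithmic gap in Theorem~\ref{thm:old}.

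\begin{corollary}\label{cor:asym}
As $\nu_w^*(G)\to\infty$, we have
\[\tau_w(G)\le2\nu_w^*(G)-(1-o(1))\sqrt{\nu_w^*(G)\log\nu_w^*(G)}.\]
The coefficient $1$ cannot be replaced by a constant greater than $\sqrt2$, even when $w\equiv1$.
\end{corollary}

By Theorem~\ref{thm:main}, raising the coefficient $1$ is equivalent to improving the constant in Shearer's bound.

We have not been able to remove the exception in (ii), and we leave the following open.

\begin{conjecture}\label{conj:exact}
$T(n)=n-\rho(n)$ for every $n\ge1$.
\end{conjecture}

Erd\H os and S\'os asked whether $R(3,k+1)-R(3,k)\to\infty$; see \cite{ZXR}. To our knowledge this is unresolved. By Theorem~\ref{thm:main}(ii), a positive answer would give Conjecture~\ref{conj:exact} for all large $n$.

Section~\ref{sec:ramsey} collects the facts about triangle-free graphs that we use. In Section~\ref{sec:round} we round a fractional transversal to a triangle-free subgraph, and in Section~\ref{sec:extend} we estimate how much weight can be added to that subgraph. Theorem~\ref{thm:main} and Corollary~\ref{cor:asym} are proved in Section~\ref{sec:compare}. All implied constants are absolute.

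\section{Triangle-free graphs}\label{sec:ramsey}

In this section we prove a lemma which bounds the order of a triangle-free graph. Let $r(k)=R(3,k+1)-1$. This is the largest order of a triangle-free graph with independence number at most $k$, so $r(0)=0$, and $\rho(n)\le k$ if and only if $n\le r(k)$. The function $r$ is strictly increasing, and
\begin{equation}\label{eq:r}
r(k)+r(l)\le r(k+l),\qquad r(k)\le k(k+1)\le2k^2.
\end{equation}
The first inequality comes from disjoint unions. The second holds because all degrees are at most $k$ and a maximal independent set is dominating. Until the proof of Corollary~\ref{cor:asym}, the only other fact we need is the following weak consequence of Theorem~\ref{thm:ramsey}:
\begin{equation}\label{eq:rlow}
r(k)\ge2k^{1.999}\quad\text{for all large }k.
\end{equation}

Part (ii) of the next lemma adapts a construction of Xu, Xie and Radziszowski \cite{XXR}, who applied it to the disjoint union of two graphs.

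\begin{lemma}\label{lem:far}
Let $H$ be a triangle-free graph with vertex weights $w\colon V(H)\to\mathbb Z_+$, in which every independent set has weight at most the integer $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $w(V(H))\le r(k)$.
\item Let $s$ be a positive integer, and let $P,P'$ be independent sets, each of weight at least $s$. If every vertex of $P$ is at distance at least $4$ from every vertex of $P'$, then $w(V(H))+s\le r(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing each vertex $v$ by $w(v)$ pairwise nonadjacent copies, we may assume that $w\equiv1$. Now (i) is the definition of $r$.

For (ii), take distinct vertices $x_1,\dots,x_s\in P$ and $y_1,\dots,y_s\in P'$. Together they form an independent set. Construct $H'$ from $H$ by adding, for each $i$, the edge $x_iy_i$ and a new vertex $z_i$ joined to $N_H(x_i)\cup N_H(y_i)$. This neighbourhood is independent in $H$ by the distance hypothesis, and it contains no $x_j$ or $y_j$. So no triangle of $H'$ contains $z_i$. The edges $x_iy_i$ form a matching, and $x_i,y_i$ have no common neighbour in $H$. Hence $H'$ is triangle-free.

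Let $J$ be independent in $H'$. For each $z_i\in J$, at least one of $x_i,y_i$ is not in $J$, and we replace $z_i$ by such a vertex. The result is an independent set of $H$ of size $|J|$. Thus $|J|\le k$, and $|V(H')|\le r(k)$.
\end{proof}

\section{Rounding}\label{sec:round}

In this section we replace a fractional transversal by a combinatorial structure. From now on we regard subsets of $E$ as graphs on $V$. A \emph{frame} is a triple $(Z,A,B)$ of pairwise disjoint subsets of $E$ such that
\begin{enumerate}[label=(F\arabic*)]
\item $Z\cup A$ is triangle-free, and
\item no triangle has one edge in $B$, a second in $Z$, and the third in $Z\cup A$.
\end{enumerate}
The sets $Z$ and $B$ will consist of the edges whose values are close to $0$ and to $1/2$, respectively. Edge cuts are used for rounding in \cite{Kri,CDMMS}. Random thresholds that depend on a partition appear in \cite{AHK}, and random vertex colourings in \cite{GS}.

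\begin{lemma}\label{lem:round}
Let $g$ be a fractional transversal and let $n=2\langle w,g\rangle$. There is a frame $(Z,A,B)$ such that the number $t=n-w(E\sm(Z\cup A))$ satisfies
\[w(A)\le24t\qquad\text{and}\qquad n\le w(B)+25t.\]
In particular, $t\ge0$.
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly from $(0,1/3)$ and, independently, a uniformly random $2$-colouring of $V$. Put $\theta_e=\theta$ if the ends of $e$ have the same colour, and $\theta_e=(1-\theta)/2$ otherwise. Let $K=\{e:g(e)<\theta_e\}$. The three thresholds on a triangle add up to $3\theta$ or to $1$, so $K$ is triangle-free. Define
\[Z=\{e:g(e)<\theta/4\},\qquad B=\{e:|g(e)-\tfrac12|<\theta/4\},\qquad A=K\sm Z.\]
Since $\theta/4<\theta_e\le(1-\theta)/2<\frac12-\theta/4$, we have $Z\subseteq K$ and $B\cap K=\emptyset$. On a triangle violating (F2), the sum of $g$ would be less than
\[\Bigl(\frac12+\frac\theta4\Bigr)+\frac\theta4+\frac{1-\theta}2=1.\]
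Hence $(Z,A,B)$ is a frame.

Consider an edge $e$, and put $x=g(e)$ and $d(e)=\min\{x,|x-\frac12|\}$. We have $\mathbb P(e\notin K)=\frac12\mathbb P(\theta\le x)+\frac12\mathbb P(\theta\ge1-2x)$, and so
\[2x-\mathbb P(e\notin K)=\begin{cases}x/2&\text{if }0\le x\le1/3,\\ 1/2-x&\text{if }1/3\le x\le1/2,\\ 2x-1&\text{if }x\ge1/2.\end{cases}\]
In each case this is at least $d(e)/2$. Therefore $\mathbb E[t]\ge\frac12\langle w,d\rangle$.

Let $M=E\sm(Z\cup B)$. An edge $e$ lies in $M$ exactly when $\theta\le4d(e)$, which has probability at most $12d(e)$. Thus $\mathbb E[w(M)]\le24\,\mathbb E[t]$, and some outcome has $w(M)\le24t$. This outcome proves the lemma, because $A\subseteq M$ and $E\sm K\subseteq B\cup M$.
\end{proof}

\section{Extending a frame}\label{sec:extend}

In this section we estimate the weight that can be gained by adding edges of $B$ to $Z\cup A$. Fix a frame $(Z,A,B)$ and put $a=w(A)$. For $X\subseteq B$, an \emph{$X$-extension} is a triangle-free set $K$ with $Z\subseteq K\subseteq Z\cup A\cup X$. Define
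\begin{align*}
\mu(X)&=\max\{w(K\sm Z):K\text{ is an $X$-extension}\},\\
\gamma(X)&=\mu(X)-a,\\
\phi(X)&=w(X)-r(\gamma(X)).
\end{align*}
The \emph{gain} $\gamma(X)$ is a nonnegative integer, it is monotone in $X$, and $\gamma(\emptyset)=0$. Our aim is to bound $\phi$ from above.

For $U\subseteq V$, let $X_U$ be the set of edges of $X$ that meet $U$, and let $X-U=X\sm X_U$. The \emph{degree} of $v$ in $X$ is $w(X_{\{v\}})$, and $\Delta(X)$ is the maximum degree. A vertex set is \emph{$Z$-independent} if it spans no edge of $Z$.

Let $K$ be triangle-free and let $Y\subseteq E\sm K$. The \emph{conflict graph} $H(K,Y)$ has vertex set $Y$, with $xy$ adjacent to $xz$ whenever $yz\in K$. Such a graph is used in the proof of Theorem~\ref{thm:old} in \cite{CDMMS}. It is triangle-free. Indeed, three pairwise adjacent vertices would be three edges forming a star or a triangle. A star would give a triangle in $K$, and a triangle would give an edge of $K\cap Y$.

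\begin{lemma}\label{lem:basic}
Let $X\subseteq B$, and let $S\subseteq V$ be $Z$-independent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $J\subseteq X$ is triangle-free and is independent in $H(Z,X)$, then $Z\cup J$ is triangle-free and $w(J)\le\mu(X)$.
\item The edges of $X$ joining a given vertex to $S$ have total weight at most $\mu(X)$.
\item The edges of $X$ with both ends in $S$ have total weight at most $2\mu(X)$.
\item We have $w(X)\le2r(\mu(X))\le4\mu(X)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle of $Z\cup J$ with zero, one, two or three edges in $J$ is excluded by (F1), (F2), independence and triangle-freeness, respectively. This proves (i), and (ii) is a special case. Every weighted graph has a bipartite subgraph with at least half of its weight. Applying (i) to such a subgraph of the edges inside $S$ gives (iii). For (iv), take such a subgraph $Y$ of $X$, and apply (i) and Lemma~\ref{lem:far}(i) to $H(Z,Y)$.
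\end{proof}

The next lemma adds the edges at a few vertices to an extension already chosen. The cost of each new edge is subtracted from its weight in advance, in the spirit of the local-ratio method \cite{BE}.

\begin{lemma}\label{lem:charge}
Let $X\subseteq B$ and $U\subseteq V$, and let $K$ be an $(X-U)$-extension with $w(K\sm Z)=\mu(X-U)$. There is a weighting $w'\colon X_U\to\mathbb Z_+$ with $w'\le w$ and
\[w(X_U)-w'(X_U)\le2|U|\,\mu(X-U),\]
such that every triangle-free $J\subseteq X_U$ which is independent in $H(K,X_U)$ satisfies $w'(J)\le\gamma(X)-\gamma(X-U)$.
\end{lemma}

\begin{proof}
Write each $e\in X_U$ as $ux$ with $u\in U$, choosing $u$ arbitrarily if both ends are in $U$. Let $D(e)$ be the set of edges of $K\sm Z$ incident with $x$, and put $w'(e)=\max\{0,w(e)-w(D(e))\}$. A vertex plays the role of $x$ for at most $|U|$ edges, so $\sum_e w(D(e))\le2|U|\,w(K\sm Z)$. This gives the displayed inequality.

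Suppose that $e=ux$ forms a triangle with $uy,xy\in K$. Since $uy$ meets $U$, it belongs to $Z\cup A$. By (F2) we have $xy\notin Z$, so $xy\in D(e)$.

Now let $J$ be as in the statement. We may assume that $w'$ is positive on $J$. Put
\[K'=J\cup\Bigl(K\sm\bigcup_{e\in J}D(e)\Bigr).\]
By the previous paragraph, no triangle of $K'$ has exactly one edge in $J$. The hypotheses on $K$ and $J$ exclude all other triangles. Thus $K'$ is an $X$-extension, and $\mu(X)\ge w(K'\sm Z)\ge\mu(X-U)+w'(J)$.
\end{proof}

If $U$ spans no edge of $X$, then $X_U$ is bipartite, so the conclusion of Lemma~\ref{lem:charge} applies to every independent set of $H(K,X_U)$. In this case Lemma~\ref{lem:far}(i) and \eqref{eq:r} give
\begin{align}
w(X_U)&\le r\bigl(\gamma(X)-\gamma(X-U)\bigr)+2|U|\,\mu(X-U),\label{eq:star}\\
\phi(X)&\le\phi(X-U)+2|U|\,\mu(X-U).\label{eq:phi}
\end{align}
Next we show that if $w(X)$ is close to $\mu(X)^2$, then a single vertex carries much of the weight.

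\begin{lemma}\label{lem:degree}
Every $X\subseteq B$ satisfies $w(X)\le14\,\mu(X)^{4/3}\Delta(X)^{1/3}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(X)$ and $\Delta=\Delta(X)$. We may assume that $w(X)>0$, so $\mu,\Delta\ge1$. Put $s=(\mu\Delta)^{1/3}$. Choose a bipartite $Y\subseteq X$ with $w(Y)\ge w(X)/2$, fix its bipartition, and let $H=H(Z,Y)$. By Lemma~\ref{lem:basic}(i), every independent set of $H$ has weight at most $\mu$.

Call $v\in V$ \emph{heavy} if some independent set $J_v$ of $H$ consists of edges at $v$ and has weight greater than $s$. Let $S$ be a $Z$-independent set of heavy vertices on one side of the bipartition. The sets $J_v$ with $v\in S$ are disjoint, and their union is independent in $H$. Hence $|S|\le\mu/s$. Since $Z$ is triangle-free, each side has at most $r(\lfloor\mu/s\rfloor)\le2\mu^2/s^2$ heavy vertices. So the edges of $Y$ with a heavy end weigh at most $4\Delta\mu^2/s^2$ in total.

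Let $Y'$ be the set of edges of $Y$ with positive weight and no heavy end, and let $xy\in Y'$. Then $w(xy)\le s$. The neighbours of $xy$ in $H$ that contain $x$ form an independent set, so they weigh at most $s$; the same holds for $y$. A maximal independent set of $H[Y']$ is dominating and has at most $\mu$ elements. Therefore $w(Y')\le3s\mu$, and
\[w(X)\le8\Delta\mu^2/s^2+6s\mu=14\,\mu^{4/3}\Delta^{1/3}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:drop}
There is an absolute constant $\gamma_*$ with the following property. Let $X\subseteq B$, and suppose that $\gamma=\gamma(X)\ge\max\{a,\gamma_*\}$ and $w(X)\ge r(\gamma)/2$. If $v$ has maximum degree in $X$, then
\[\Delta(X)\ge\gamma^{1.99}\qquad\text{and}\qquad\gamma(X-\{v\})\le\gamma-\gamma^{0.99}.\]
\end{lemma}

\begin{proof}
We have $\mu(X)\le2\gamma$, and $w(X)\ge\gamma^{1.999}$ by \eqref{eq:rlow}. For large $\gamma$, Lemma~\ref{lem:degree} gives $\Delta(X)\ge\gamma^{1.997}/(16\cdot14^3)\ge\gamma^{1.99}$. By \eqref{eq:star} and \eqref{eq:r},
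\[\gamma^{1.99}\le2\bigl(\gamma-\gamma(X-\{v\})\bigr)^2+4\gamma,\]
which yields the second inequality for large $\gamma$.
\end{proof}

\begin{lemma}\label{lem:approx}
There is an absolute constant $C_1$ such that, for every frame and every $X\subseteq B$,
\[\phi(X)\le C_1\bigl(\gamma(X)^{1.01}+a^{7/4}\bigr).\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(X)$. First suppose that $\gamma\le a$. Then $\mu(X)\le2a$, and $w(X)\le16a^2$ by Lemma~\ref{lem:basic}(iv), so we may assume that $a\ge1$. Delete $j=\lceil a^{3/4}\rceil$ vertices one at a time, each of maximum degree in the current edge set, stopping early if no edges remain. The remaining set $X'$ has $\Delta(X')\le w(X)/j\le16a^{5/4}$. By Lemma~\ref{lem:degree}, $w(X')=O(a^{7/4})$. Applying \eqref{eq:phi} to each deletion gives $\phi(X)\le w(X')+4aj=O(a^{7/4})$.

If $a<\gamma<\gamma_*$, then $\phi(X)\le w(X)\le16\gamma^2\le16\gamma_*\gamma$. Choose $C_1\ge4$ large enough for these two cases.

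In the remaining case we use induction on $\gamma$, and we may assume that $\phi(X)>0$. By Lemma~\ref{lem:drop}, there is a vertex $v$ such that $\gamma'=\gamma(X-\{v\})$ is at most $\gamma-\gamma^{0.99}$. Then $(\gamma')^{1.01}\le\gamma^{0.01}\gamma'\le\gamma^{1.01}-\gamma$. By \eqref{eq:phi} and the induction hypothesis,
\[\phi(X)\le C_1\bigl(\gamma^{1.01}-\gamma+a^{7/4}\bigr)+4\gamma\le C_1\bigl(\gamma^{1.01}+a^{7/4}\bigr).\qedhere\]
\end{proof}

\section{Comparing $\tau_w$ and $\nu_w^*$}\label{sec:compare}

In this section we prove Theorem~\ref{thm:main}. The main task is to make the error in Lemma~\ref{lem:approx} independent of $\gamma(B)$. If almost all of the gain comes from one vertex, or from the two ends of an edge of $Z\cup A$, then \eqref{eq:star} does this. Otherwise we find two large stars of $B$ whose centres are nonadjacent in $Z\cup A$, and Lemma~\ref{lem:far}(ii) saves more than all the errors combined.

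\begin{theorem}\label{thm:frame}
There are absolute constants $m_0$ and $C_2$ with the following property. Let $(Z,A,B)$ be a frame, let $a=w(A)$, and let $\gamma=\gamma(B)$. Then there is an integer $m$ with $0\le m\le\min\{\gamma,\ a^{1.9}+m_0\}$ and
\begin{equation}\label{eq:frame}
w(B)\le r(\gamma-m)+r(m)+C_2\bigl(m^{1.01}+a^{7/4}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
If $\phi(B)\le0$, take $m=0$. So assume that $\phi(B)>0$. Order the vertices as $v_1,v_2,\dots$ so that, with $B_i=B-\{v_1,\dots,v_i\}$, the vertex $v_{i+1}$ has maximum degree in $B_i$. Write $\gamma_i=\gamma(B_i)$. Let $p=2$ if $v_1v_2\in Z\cup A$, and $p=1$ otherwise. Put
\[U_0=\{v_1,\dots,v_p\},\qquad m=\gamma_p.\]
The set $U_0$ spans no edge of $B$. Applying \eqref{eq:star} to $U_0$ and Lemma~\ref{lem:approx} to $B_p$, we obtain \eqref{eq:frame} with $C_2=C_1+4$.

It remains to show that $m\le a^{1.9}+m_0$. Suppose not. By choosing $m_0$ large, we may assume that $m$ is as large as we need. Moreover,
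\[a\le m^{0.53},\qquad a^{7/4}\le m^{0.93},\qquad\mu(B_p)\le2m.\]
We derive a contradiction in six steps.

\step{1}{For $0\le i\le p$ we have $\phi(B_i)\ge-8\gamma_i$ and $\Delta(B_i)\ge\gamma_i^{1.99}$.}

We have $\gamma_i\ge m\ge a$, and $\{v_1,\dots,v_i\}$ spans no edge of $B$. So \eqref{eq:phi} gives $0<\phi(B)\le\phi(B_i)+8\gamma_i$. By \eqref{eq:rlow} it follows that $w(B_i)\ge r(\gamma_i)/2$, and Lemma~\ref{lem:drop} applies.

\step{2}{There is an index $q$ with $p<q\le p+\lceil m^{0.02}\rceil$ and $\gamma_q\le m^{0.9}$.}

Let $q$ be the least index with $\gamma_q\le m^{0.9}$, so that $q>p$. Put $j=p+\lceil m^{0.02}\rceil$ and suppose that $q>j$. For $p\le i<j$, step (1) and \eqref{eq:phi} give
\[\phi(B_i)\ge-8m-4m(i-p)\ge-12m^{1.02},\]
while $r(\gamma_i)\ge m^{1.7}$. Hence Lemma~\ref{lem:drop} applies to $B_i$, and $\gamma_{i+1}\le(1-m^{-0.01})\gamma_i$. It follows that $\gamma_j\le m\exp(-m^{0.01})<m^{0.9}$, a contradiction.

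\step{3}{Let $J\subseteq B$ be such that $Z\cup J$ is triangle-free. Let $Q$ be the set of edges of $B_p$ that belong to $J$ or form a triangle with two edges of $Z\cup J$. If $w(Q)\le8m$, then there is a set $I\subseteq B_p\sm Q$ such that $Z\cup J\cup I$ is triangle-free and $w(I)\ge m-m^{0.6}$.}

The triple $(Z\cup J,\emptyset,B_p\sm Q)$ is a frame. Let $h$ be the gain of $B_p\sm Q$ in this frame, and suppose that $h<m-m^{0.6}$. Lemma~\ref{lem:approx}, applied to this frame, gives $w(B_p)\le r(h)+C_1m^{1.01}+8m$. On the other hand, by step (1) and \eqref{eq:r},
\[w(B_p)\ge r(m)-8m\ge r(h)+r(m-h)-8m.\]
Thus $r(m-h)=O(m^{1.01})$. But $m-h>m^{0.6}$, so $r(m-h)\ge m^{1.1}$ by \eqref{eq:rlow}, a contradiction.

\step{4}{Every edge of $B_p$ has weight at most $2m^{0.6}$.}

Let $xy\in B_p$ and take $J=\{xy\}$ in step (3). By (F2), the graph $Z\cup J$ is triangle-free, and $Q$ consists of $xy$, edges from $x$ to $N_Z(y)$, and edges from $y$ to $N_Z(x)$. Lemma~\ref{lem:basic}(ii) gives $w(Q)\le3\mu(B_p)\le6m$. The resulting set $Z\cup J\cup I$ is a $B_p$-extension, so $w(xy)+m-m^{0.6}\le m+a$. This proves (4).

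\medskip
Now put $U=\{v_1,\dots,v_q\}$ and $U_1=U\sm U_0$, and note that $|U|\le2m^{0.02}$. Let $K$ be a $B_q$-extension with $w(K\sm Z)=\mu(B_q)$, and let $H=H(K,B_U)$. Let $w'$ be the weighting of $B_U$ given by Lemma~\ref{lem:charge}. With $\lambda=\lceil2m^{0.9}\rceil$, define
\[w''(e)=\begin{cases}\max\{0,w'(e)-\lambda\}&\text{if both ends of $e$ lie in $U$},\\ w'(e)&\text{otherwise}.\end{cases}\]
Then
\begin{equation}\label{eq:loss}
w(B_U)-w''(B_U)\le2|U|(\gamma_q+a)+|U|^2\lambda=O(m^{0.94}).
\end{equation}

\step{5}{Every independent set $J$ of $H$ satisfies $w''(J)\le\gamma-\gamma_q$.}

We may assume that $w''$ is positive on $J$. If no edge of $J$ has both ends in $U$, then $J$ is bipartite, and Lemma~\ref{lem:charge} gives the bound. So assume that there is such an edge. Then $w''(J)\le w(J)-\lambda$.

Let $J_0$ be the set of edges of $J$ that meet $U_0$, and let $J_1=J\sm J_0\subseteq B_p$. Each edge of $J_0$ has exactly one end in $U_0$. By step (4) and the choice of $\lambda$, each edge of $J_1$ has exactly one end in $U_1$. Hence $J_0$ and $J_1$ are both bipartite. They are independent in $H(Z,B)$ because $Z\subseteq K$. By Lemma~\ref{lem:basic}(i), the graph $Z\cup J_0$ is triangle-free and $w(J_1)\le m+a$.

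We apply step (3) to $J_0$, which is disjoint from $B_p$. An edge $xy\in Q$ forms a triangle with two edges of $Z\cup J_0$, and by (F2) one of them is in $J_0$. As $x,y\notin U_0$, the third vertex of this triangle is some $u\in U_0$. Thus $x$ and $y$ both lie in $N_{Z\cup J_0}(u)$, which is $Z$-independent. Lemma~\ref{lem:basic}(iii) now gives $w(Q)\le2|U_0|\,\mu(B_p)\le8m$. So step (3) provides a $B$-extension which shows that $w(J_0)+m-m^{0.6}\le\gamma+a$. Consequently
\[w''(J)\le w(J_0)+w(J_1)-\lambda\le\gamma+2a+m^{0.6}-\lambda\le\gamma-m^{0.9}\le\gamma-\gamma_q.\]

\step{6}{Let $s=\lceil m^{0.95}\rceil$. There are independent sets $P,P'$ of $H$ with $w''(P)\ge s$ and $w''(P')\ge s$, such that every element of $P$ is at distance at least $4$ in $H$ from every element of $P'$.}

Let $v=v_{p+1}$. There is a vertex $u\in U_0$ with $uv\notin Z\cup A$. For $p=1$ this is the definition of $p$, and for $p=2$ it follows from (F1). Write $u=v_{i+1}$, where $i<p$. Since no edge of $B_q$ meets $U$, we have $uv\notin K$.

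For $S\subseteq V$, let $N_K[S]$ consist of $S$ and all neighbours in $K$ of vertices of $S$. Since $K$ is triangle-free and contains $Z$, this set is a union of at most $2|S|$ sets that are $Z$-independent.

By Lemma~\ref{lem:basic}(ii), the edges of $B_i$ from $u$ to $N_K[U]$ weigh at most $4|U|\gamma_i=O(\gamma_i^{1.02})$. By step (1) and \eqref{eq:loss}, the edges $ux\in B_i$ with $x\notin N_K[U]$ therefore have total $w''$-weight at least
\[\gamma_i^{1.99}-O(\gamma_i^{1.02})\ge\tfrac12m^{1.99}>2s^2\ge r(s).\]
By Lemma~\ref{lem:far}(i), they include an independent set $P$ of $H$ with $w''(P)\ge s$. Taking $P$ minimal, we have $|P|\le s$. Let $S=\{x:ux\in P\}$.

In the same way, the edges of $B_p$ from $v$ to $N_K[U\cup S]$ weigh at most $4(|U|+s)m=O(m^{1.95})$. So the edges $vy\in B_p$ with $y\notin N_K[U\cup S]$ have total $w''$-weight at least $\frac12m^{1.99}$. They include an independent set $P'$ of $H$ with $w''(P')\ge s$.

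Suppose that $H$ has a path of length at most $3$ from $ux\in P$ to $vy\in P'$. Call an edge of $B_U$ \emph{crossing} if it has exactly one end in $U$. Because $x,y\notin N_K[U]$, the edges $ux$ and $vy$ and all their neighbours in $H$ are crossing. Hence every vertex of the path is a crossing edge. Each step of the path therefore fixes one of the two ends (the one in $U$ or the one outside $U$) and moves the other along an edge of $K$. Moving from $u$ to $v$ takes at least two steps, and so does moving from $x$ to $y$. This contradiction proves (6).

\medskip
By steps (5) and (6) and Lemma~\ref{lem:far}(ii), we have $w''(B_U)\le r(\gamma-\gamma_q)-s$. By Lemma~\ref{lem:approx}, we have $w(B_q)\le r(\gamma_q)+O(m^{0.93})$. Adding these and using \eqref{eq:loss} and \eqref{eq:r}, we get
\[w(B)\le r(\gamma)-m^{0.95}+O(m^{0.94})<r(\gamma).\]
This contradicts $\phi(B)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
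Let $\nu_w^*(G)\le n/2$, and put $k=n-\tau_w(G)$. We claim that, for an absolute integer constant $C$,
\begin{equation}\label{eq:claim}
n\le r(k),\qquad\text{or else}\qquad k\ge1\ \text{ and }\ n\le r(k-1)+C.
\end{equation}
If $w\equiv0$, then $k=n$ and this is clear. Otherwise we may increase an optimal fractional transversal on an edge of positive weight to obtain $g$ with $2\langle w,g\rangle=n$. Take $(Z,A,B)$ and $t$ from Lemma~\ref{lem:round}, and let $a=w(A)$ and $\gamma=\gamma(B)$. The complement of an optimal $B$-extension is a transversal of weight $n-t-\gamma$. Since $k$ and $\gamma$ are integers,
\[k\ge\gamma+\lceil t\rceil.\]
With $m$ as in Theorem~\ref{thm:frame}, we have $a\le24t$ and $m\le(24t)^{1.9}+m_0$, and
\begin{equation}\label{eq:final}
n\le r(\gamma-m)+r(m)+C_2\bigl(m^{1.01}+a^{7/4}\bigr)+25t.
\end{equation}

Suppose that $t>0$. Then $k\ge1$, and \eqref{eq:final}, \eqref{eq:r} and \eqref{eq:rlow} give
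\[n\le r(\gamma)+O(1+t^{1.92})\le r(\gamma)+r(\lceil t\rceil-1)+O(1)\le r(k-1)+O(1).\]
Suppose instead that $t=0$, so that $a=0$ and $m\le m_0$. If $m=0$, then \eqref{eq:final} gives $n\le r(\gamma)\le r(k)$. If $m\ge1$, then $k\ge\gamma\ge1$, and \eqref{eq:final} gives $n\le r(k-1)+O(1)$. This proves \eqref{eq:claim}.

If $n\le r(k)$, then $k\ge\rho(n)$, that is, $\tau_w(G)\le n-\rho(n)$. Otherwise $r(k)<n\le r(k-1)+C$, which means that
\[n-C<R(3,k)<R(3,k+1)\le n.\]
In this case $n\le r(k-1+C)$, because $r$ is strictly increasing. So $\rho(n)\le k+C$, and $\tau_w(G)\le n-\rho(n)+C$. We have now proved the upper bounds in (i) and (ii).

For the lower bound we use the construction of \cite{CDMMS}. Let $F$ be a triangle-free graph with $n$ vertices and independence number $\rho(n)$. Form $G$ by joining a new vertex $z$ to every vertex of $F$. The triangles of $G$ are exactly the triples $zxy$ with $xy\in E(F)$. Assigning $1/2$ to the edges at $z$ shows that $\nu^*(G)\le n/2$. Choosing an end other than $z$ from each edge of a transversal produces a vertex cover of $F$. Conversely, the edges from $z$ to a vertex cover of $F$ form a transversal. Hence $\tau(G)=n-\rho(n)$.
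\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Apply Theorem~\ref{thm:main}(i) with $n=\lceil2\nu_w^*(G)\rceil$, and use the lower bound on $\rho(n)$ in Theorem~\ref{thm:ramsey}. This gives the inequality.

The graphs constructed above satisfy $n-\rho(n)=\tau\le2\nu^*\le n$, so $2\nu^*=(1-o(1))n$. By the upper bound in Theorem~\ref{thm:ramsey}, they have
\[2\nu^*-\tau\le\rho(n)\le(\sqrt2+o(1))\sqrt{\nu^*\log\nu^*}.\qedhere\]
\end{proof}

\end{document}
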